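\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rk}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Rigidity in Chavel's Monotonicity Problem]{Rigidity in Chavel's Monotonicity Problem for the Neumann Heat Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chavel asked whether the Neumann heat kernels of convex domains $D\subseteq\Omega$ satisfy $p_D(t,x,y)\ge p_\Omega(t,x,y)$. He and Kendall proved that they do when one of the two domains is a ball centered at $x$, and Bass and Burdzy found pairs for which they do not. We show that, among smooth bounded convex domains in $\R^d$, $d\ge2$, each of the theorems of Chavel and Kendall characterizes the ball and its center.

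We also show that, when $x$ is allowed to vary, every bounded convex domain, smooth or not, is the outer domain of a counterexample and the inner domain of another. The failure takes place on the diagonal, at arbitrarily small times, and under arbitrarily small perturbations.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The Dirichlet heat kernel increases with the domain. For the Neumann heat kernel $p_K$ of a domain $K$ one expects the opposite: a unit of heat should keep a small insulated room warmer than a large one. This led Chavel~\cite{Chavel} to ask whether
\begin{equation}\label{mono}
p_D(t,x,y)\ge p_\Omega(t,x,y),\qquad t>0,\quad x,y\in D,
\end{equation}
for bounded convex domains $D\subseteq\Omega$.

Chavel proved (\ref{mono}) for every convex $D$ when $\Omega$ is a ball centered at $x$, and Kendall~\cite{Kendall} proved it for every $\Omega$ when $D$ is a ball centered at $x$. Pascu~\cite{Pascu} later derived both theorems from a single mirror coupling. Carmona and Zheng~\cite{CZ} obtained (\ref{mono}) for small times, and Hsu~\cite{Hsu} treated the case in which $\Omega$ is a parallelepiped and $D$ satisfies an additional condition. On the other hand, Bass and Burdzy~\cite{BB} constructed pairs of convex domains for which (\ref{mono}) is false. Their examples left open the question of which hypotheses make it true (see Problem 1 of~\cite{BB} and the introduction of~\cite{Pascu}).

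The theorems of Chavel and Kendall restrict one domain and leave the other free. We determine how far results of this kind can go.

\begin{itemize}
\item Suppose that $x$ is fixed. Among smooth bounded convex domains, nothing can take the place of the ball centered at $x$, either in Chavel's theorem or in Kendall's (Theorem \ref{ballthm}).
\item Suppose that $x$ is free. Then no bounded convex $\Omega$ satisfies (\ref{mono}) for all convex $D$, and no bounded convex $D$ satisfies it for all convex $\Omega$. This remains so if one asks for (\ref{mono}) only when $x=y$, $t$ is small, and the two domains are close (Theorems \ref{innerthm} and \ref{outerthm}).
\end{itemize}

The second statement needs no regularity of the boundary, so it covers polytopes as well as balls. It also extends to all unbounded convex domains other than $\R^d$, half-spaces and slabs. We do not give a criterion which decides (\ref{mono}) for each individual pair $(D,\Omega)$. Remark \ref{leftover} lists two further cases which we leave undecided.

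\subsection{Background on Neumann Heat Kernels}

Throughout, $d\ge2$, a \emph{convex domain} is a nonempty open convex subset of $\R^d$, and \emph{smooth} means $C^\infty$. We call a convex domain \emph{one-dimensional} if it is congruent to $I\times\R^{d-1}$ for an open interval $I$, bounded or not. Constants $c,C>0$ may change from line to line.

We write $P^K_t$ for the semigroup generated by the Neumann Laplacian $\Delta$ on a convex domain $K$, and $p_K$ for its kernel. The kernel of $\R^d$ is $g_t(x-y)$, where
$$g_t(w)=(4\pi t)^{-d/2}e^{-|w|^2/4t}.$$
The function $p_K$ is continuous on $(0,\infty)\times\bar K\times\bar K$ and symmetric in its space variables, and $P_t^K1=1$.

For every $\kappa>4$ there is a constant $C$, depending only on $d$ and $\kappa$, such that at all $(t,x,y)\in(0,\infty)\times\bar K\times K$,
\begin{equation}\label{gauss}
p_K+\sqrt t\,|\nabla_yp_K|+t|\partial_tp_K|+t^2|\partial_t^2p_K|
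\le\frac{C\,e^{-|x-y|^2/\kappa t}}{|K\cap B(x,\sqrt t)|}.
\end{equation}
These bounds go back to Li and Yau~\cite{LY}. For general convex $K$, the first two are contained in~\cite{JLZ}, since $\bar K$ is an ${\rm RCD}(0,d)$ space, and the bounds on time derivatives follow by~\cite{Davies}. If $K$ contains a ball $B(x_0,\delta)$ and $|x-x_0|\le M$, then convexity gives
$$|K\cap B(x,\sqrt t)|\ge c(d,\delta,M)\min(1,t)^{d/2}.$$
This makes (\ref{gauss}) uniform over each family of domains used below. The heat equation and the boundary condition are together expressed by
\begin{equation}\label{weak}
\int_K\bigl(\partial_tp_K(t,x,y)\varphi(y)+\nabla_yp_K(t,x,y)\cdot\nabla\varphi(y)\bigr)dy=0
\end{equation}
for all Lipschitz functions $\varphi$.

Finally, $p_K$ is the transition density of reflected Brownian motion (see~\cite{Tanaka} and~\cite{BH}). This is the unique $\bar K$-valued solution of
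\begin{equation}\label{skor}
X_t=x+\sqrt2\,W_t+L_t,
\end{equation}
where $W$ is a standard Brownian motion and $L$ is a continuous process of locally bounded variation which pushes along inward normals when $X$ is on the boundary. By convexity,
\begin{equation}\label{push}
(Y_t-X_t)\cdot dL_t\ge0\quad\text{for every continuous $\bar K$-valued path $Y$.}
\end{equation}

\section{Comparing Two Kernels}

\subsection{Two Consequences of Convexity}

The next two lemmas are well known. The first is the gradient estimate given by the synchronous coupling, and the second is a form of the lower bound of Cheeger and Yau~\cite{CY}.

\begin{lem}\label{gradlem}
If $f$ is Lipschitz on $\bar K$ and continuously differentiable in $K$, then
$|\nabla P^K_tf|^2\le P^K_t(|\nabla f|^2)$ in $K$.
\end{lem}

\begin{proof}
Let $X$ and $Y$ solve (\ref{skor}) with the same $W$, starting from $x$ and $y$. By (\ref{push}), $|X_t-Y_t|\le|x-y|$. Hence
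$$\frac{|P^K_tf(x)-P^K_tf(y)|}{|x-y|}\le\E\Bigl[\sup_{K\cap B(X_t,|x-y|)}|\nabla f|\Bigr].$$
Almost surely $X_t\in K$, so the right side tends to $\E|\nabla f(X_t)|$ as $y\to x$. Now apply Jensen's inequality.
\end{proof}

\begin{lem}\label{lowerlem}
For $q,y\in\bar K$ and $s,t>0$,
\begin{equation}\label{sub}
\int_Kp_K(t,y,w)g_s(w-q)\,dw\ge g_{s+t}(y-q).
\end{equation}
Consequently $p_K(t,y,q)\ge g_t(y-q)$, and $p_K(t,y,q)\ge2g_t(y-q)$ if $q\in\partial K$.
\end{lem}

\begin{proof}
Start $X$ at $y$. The gradient of $g_s(\cdot-q)$ at $w$ is a positive multiple of $q-w$. By It\^o's formula and (\ref{push}), the process $g_{s+t-\tau}(X_\tau-q)$, $0\le\tau\le t$, is therefore a submartingale, which proves (\ref{sub}). For the other assertions, let $s\downarrow0$ and note that $\int_Kg_s(w-q)\,dw$ is at most $1$, and at most $\frac12$ when $q\in\partial K$.
\end{proof}

\subsection{A Formula for the Difference}

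We will use the following exact version of Hadamard's variational formula, which requires no smoothness.

\begin{lem}\label{difflem}
Let $D\subseteq K$ be convex domains, let $\pi$ be the nearest point projection onto $\bar D$, and let $x,y\in D$. For $w\in K$ set
$$U(s,w)=p_K(s,x,w),\qquad Q(s,w)=p_D(s,y,\pi(w)).$$
Then
\begin{multline}\label{diff}
p_D(t,x,y)-p_K(t,x,y)\\
=\int_0^t\!\!\int_{K\setminus D}\bigl(\partial_sU(s,w)Q(t-s,w)+\nabla U(s,w)\cdot\nabla Q(t-s,w)\bigr)dw\,ds.
\end{multline}
\end{lem}

\begin{proof}
Put $J(s)=\int_DU(s,w)Q(t-s,w)\,dw$, so that $J(0+)=p_D(t,x,y)$ and $J(t-)=p_K(t,x,y)$. Apply (\ref{weak}) in $D$ with $\varphi=U(s,\cdot)$. It shows that $J'(s)$ is the integral over $D$ of the integrand in (\ref{diff}). Since $\pi$ is $1$-Lipschitz, we may also apply (\ref{weak}) in $K$ with $\varphi=Q(t-s,\cdot)$. It shows that the integral of the same expression over $K$ vanishes. Thus $-J'(s)$ is its integral over $K\setminus D$.

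For $w\in K\setminus D$, both $w$ and $\pi(w)$ lie outside $D$, and so stay away from $x$ and $y$. By (\ref{gauss}), the integrand is at most $Ce^{-c|w|^2}$ in absolute value, uniformly in $s\in(0,t)$. Integrating in $s$ gives (\ref{diff}).
\end{proof}

We say that convex domains $K_n\subseteq K$ \emph{exhaust} $K$ if every compact subset of $K$ lies in $K_n$ for all large $n$. The following continuity property is of the same kind as the one in~\cite{BC}.

\begin{lem}\label{contlem}
Suppose that $K_n$ exhaust $K$ and that $x_n,y_n\in\bar K_n$ converge to $x,y\in\bar K$. Then, for each $t>0$,
$$p_{K_n}(t,x_n,y_n)\to p_K(t,x,y),\qquad
\partial_tp_{K_n}(t,x_n,y_n)\to\partial_tp_K(t,x,y).$$
If $x,y\in K$, then also $\nabla_yp_{K_n}(t,x,y)\to\nabla_yp_K(t,x,y)$.
\end{lem}

\begin{proof}
For fixed $x,y\in K$, use (\ref{diff}) with $D=K_n$. The bound $Ce^{-c|w|^2}$ is uniform for large $n$, so dominated convergence gives $p_{K_n}(t,x,y)\to p_K(t,x,y)$. By (\ref{gauss}) and symmetry, the kernels at time $t$ are uniformly Lipschitz on bounded sets, and the first assertion follows. The second follows from the first and the bound on $\partial_t^2p_{K_n}$. The third follows from interior estimates for the heat equation.
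\end{proof}

\section{Removing a Cap}

In this section we prove that every bounded convex domain is the outer domain of a counterexample to (\ref{mono}).

\begin{thm}\label{innerthm}
Let $K$ be a convex domain which is not one-dimensional. For every sufficiently small $t>0$ there are a convex domain $D_t\subset K$ and a point $x_t\in D_t$ such that
$$p_{D_t}(t,x_t,x_t)<p_K(t,x_t,x_t).$$
They can be chosen so that $D_t\to K$ in Hausdorff distance as $t\downarrow0$.
\end{thm}

We will remove a very small cap from $K$. The cap stores heat while the temperature near it rises and gives the heat back when the temperature falls, so its removal eventually has a cooling effect. This effect is the first term in (\ref{diff}). The main work is to show that the second term is negligible, and for this we need a lemma about cones. For harmonic functions, the vanishing of the gradient at sharp singular points was studied by De Philippis and N\'u\~nez-Zimbr\'on~\cite{DN}.

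\begin{lem}\label{conelem}
Let $\Lambda$ be an open convex cone with vertex $0$, let $E=\{a:\Lambda+\R a=\Lambda\}$, and let $x\in\Lambda$ be orthogonal to $E$. Set $u(s,w)=p_\Lambda(s,x,w)$. Then, for each $s>0$,
$$M(\tau)\equiv P^\Lambda_\tau\bigl(|\nabla u(s-\tau,\cdot)|^2\bigr)(0)\longrightarrow0\quad\text{as }\tau\downarrow0.$$
\end{lem}

\begin{proof}
Write $P_t=P_t^\Lambda$. By Lemma \ref{gradlem}, $M$ is nondecreasing on $(0,s)$, so $\ell=M(0+)$ exists. Define
$$u_k(\sigma,w)=k\bigl(u(s-k^{-2}\sigma,k^{-1}w)-u(s,0)\bigr),\qquad0\le\sigma\le k^2s/2.$$
By (\ref{gauss}), $|\nabla u_k|\le C$ and $|\partial_\sigma u_k|\le C/k$. Hence a subsequence converges, locally uniformly on $[0,\infty)\times\bar\Lambda$, to a Lipschitz function $h(w)$ which does not depend on $\sigma$ and vanishes at $0$. Since $\partial_\sigma u_k+\Delta u_k=0$, the function $h$ is harmonic, and the gradients converge pointwise on $(0,\infty)\times\Lambda$.

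Because $\Lambda$ is invariant under dilations,
$$u_k(\sigma,\cdot)=P_tu_k(\sigma+t,\cdot)\quad\text{and}\quad
M(k^{-2}\sigma)=P_\sigma\bigl(|\nabla u_k(\sigma,\cdot)|^2\bigr)(0).$$
Set $v=|\nabla h|^2$. By dominated convergence, $P_th=h$ and $P_\sigma v(0)=\ell$ for all $t,\sigma>0$. Lemma \ref{gradlem} gives $P_tv-v\ge0$, while $P_1(P_tv-v)(0)=\ell-\ell=0$. The kernel is positive, so $P_tv=v$ in $\Lambda$ for every $t$. It follows that
$$0=\Delta v=2|\nabla^2h|^2,$$
and therefore $h(w)=a\cdot w$ for a vector $a$ with $|a|^2=\ell$.

It remains to show that $a=0$. Passing to the limit in (\ref{weak}) gives $\int_\Lambda a\cdot\nabla\varphi=0$ for all $\varphi\in C_c^\infty(\R^d)$. Thus $\Lambda$ is invariant under translations along $a$; that is, $a\in E$. If $a\ne0$, the reflection in $a^\perp$ preserves $\Lambda$ and fixes $x$. It then preserves $u$, and hence $h$. But it changes the sign of $a\cdot w$, which is a contradiction.
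\end{proof}

\begin{proof}[Proof of Theorem \ref{innerthm}]
Up to congruence, $K=K'\times\R^j$, where $K'$ contains no line and, by hypothesis, has dimension at least $2$. The kernel of a product is the product of the kernels, so we may assume that $K$ itself contains no line.

Then $\bar K$ has an exposed point (see Section 18 of~\cite{Rock}), which we take to be the origin. Thus there is a unit vector $e$ with $w\cdot e>0$ for all $w\in\bar K\setminus\{0\}$. By convexity and compactness of spheres, the caps $\bar K\cap\{w\cdot e\le\delta\}$ shrink to $\{0\}$ as $\delta\downarrow0$.

As $r\downarrow0$, the domains $K^r=r^{-1}K$ increase to an open convex cone $\Lambda$. Choose $\delta_r>0$ so small that
$$A^r\equiv K^r\cap\{w\cdot e\le\delta_r\}\subseteq B(0,r),$$
and set $D^r=K^r\setminus A^r$. Both $K^r$ and $D^r$ exhaust $\Lambda$, and $|A^r|>0$.

Take $x\in\Lambda$ as in Lemma \ref{conelem}; the projection of any point of $\Lambda$ onto $E^\perp$ will do. Put $q(s)=p_\Lambda(s,x,0)$. Since $x+\Lambda\subseteq\Lambda$, (\ref{gauss}) gives
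$$0<q(s)\le Cs^{-d/2}e^{-|x|^2/5s}\le\frac{C}{1+s},$$
where the last inequality uses $d\ge2$. Hence the convolution
$$(q*q)(T)=\int_0^Tq(s)q(T-s)\,ds$$
is positive and tends to $0$ as $T\to\infty$. We can therefore fix $T$ such that
\begin{equation}\label{negative}
(q*q)'(T)=\int_0^Tq'(s)q(T-s)\,ds<0.
\end{equation}

Apply Lemma \ref{difflem} to $D^r\subset K^r$ with $y=x$ and $t=T$, and call the resulting functions $U_r$ and $Q_r$. As $r\downarrow0$, the points of $A^r$ and their projections onto $\bar D^r$ tend uniformly to $0$. By (\ref{gauss}), all four factors in (\ref{diff}) are bounded on $(0,T)\times A^r$, uniformly for small $r$. By Lemma \ref{contlem}, for each $s\in(0,T)$,
$$\partial_sU_r(s,\cdot)\to q'(s)\quad\text{and}\quad Q_r(T-s,\cdot)\to q(T-s)\quad\text{uniformly on }A^r.$$

Next, let $w_r\in A^r$ be arbitrary and let $0<\tau<s$. By Lemmas \ref{gradlem} and \ref{contlem} and dominated convergence,
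$$|\nabla U_r(s,w_r)|^2\le\int_{K^r}p_{K^r}(\tau,w_r,w)|\nabla U_r(s-\tau,w)|^2dw\longrightarrow M(\tau).$$
Letting $\tau\downarrow0$ and using Lemma \ref{conelem}, we find that $\nabla U_r(s,\cdot)\to0$ uniformly on $A^r$. Consequently
$$\lim_{r\downarrow0}\frac{p_{D^r}(T,x,x)-p_{K^r}(T,x,x)}{|A^r|}=\int_0^Tq'(s)q(T-s)\,ds,$$
which is negative by (\ref{negative}). By scaling, the theorem holds with $t=r^2T$, $D_t=rD^r$ and $x_t=rx$.
\end{proof}

\section{Adding a Vertex}

The preceding argument cannot simply be reversed, since a polytope has no convex enlargement confined to a small neighborhood of a point. Instead we add one point and take the convex hull.

\begin{thm}\label{outerthm}
Let $K$ be a convex domain which is not one-dimensional. There are convex domains $\Omega_n\supset K$ converging to $K$ in Hausdorff distance, times $t_n\to0$, and points $x_n\in K$ such that
$$p_K(t_n,x_n,x_n)<p_{\Omega_n}(t_n,x_n,x_n).$$
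\end{thm}

Choose a point of $K$ and a boundary point nearest to it. In suitable coordinates $w=(w',w_d)$, this boundary point is $0$ and
$$B(Re_d,R)\subseteq K\subseteq H\equiv\{w_d>0\}$$
for some $R>0$. We measure the deviation of $K$ from $H$ at scale $\sqrt t$ by
$$\eta(t)=2\int_{H\setminus K}g_t(w)\,dw.$$
The next lemma provides scales at which this deviation is much smaller than the angle that a new vertex can create.

\begin{lem}\label{scalelem}
There is a sequence of pairs $(\rho,a)\in(0,\infty)\times(\R^{d-1}\setminus\{0\})$, with $\rho$ bounded and $\mu\equiv|a|\to0$, along which
\begin{equation}\label{scales}
K\subseteq\{w_d>a\cdot w'-\rho\mu\}\qquad\text{and}\qquad\eta(2\rho^2\mu)=o(\mu).
\end{equation}
\end{lem}

\begin{proof}
For $|w'|<R$ let $f(w')=\inf\{s:(w',s)\in K\}$. This function is convex and satisfies $0\le f(w')\le|w'|^2/R$. Hence
$$m(\sigma)\equiv\sigma^{-1}\max_{|w'|=\sigma}f(w')$$
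is nondecreasing on $(0,R)$, and $m(\sigma)\le\sigma/R$. The part of $H\setminus K$ in $B(0,\sigma)$ is contained in $\{0<w_d\le m(\sigma)|w'|\}$. Therefore
\begin{equation}\label{etabound}
\eta(t)\le Cm(\sigma)+Ce^{-\sigma^2/8t},\qquad0<\sigma<R.
\end{equation}

Suppose first that $m(\sigma)=0$ for some $\sigma$. Since $K$ is not one-dimensional, it lies in a half-space $\{n\cdot w<\beta\}$ with $n'\ne0$ and $\beta>0$. On $K$ we have $w_d+\theta(\beta-n\cdot w)>0$ for every $\theta>0$. For small $\theta$, this is the inclusion in (\ref{scales}) with
$$a=\frac{\theta n'}{1-\theta n_d},\qquad\rho=\frac\beta{|n'|}.$$
Let $\theta\downarrow0$. By (\ref{etabound}), $\eta(2\rho^2\mu)\le Ce^{-c/\mu}=o(\mu)$.

Now suppose that $m>0$ on $(0,R)$. Then
$$\liminf_{\rho\downarrow0}\frac{m(\rho^{5/4})}{m(\rho)}=0.$$
Otherwise we would have $m(\rho_k)\ge c^km(\rho_0)$ for $\rho_k=\rho_0^{(5/4)^k}$ and small $\rho_0$, which is incompatible with $m(\rho_k)\le\rho_k/R$. Take a sequence $\rho\downarrow0$ along which the ratio tends to $0$, and put $\mu=m(\rho)$. Use (\ref{etabound}) with $\sigma=\rho^{5/4}$. Since $\rho\ge R\mu$, it gives
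$$\eta(2\rho^2\mu)\le o(\mu)+Ce^{-c/\sqrt\mu}=o(\mu).$$

To find $a$, choose $v$ with $|v|=\rho$ and $f(v)=\rho\mu$, and let $b$ be a subgradient of $f$ at $v$. From $0=f(0)\ge f(v)-b\cdot v$ we get $|b|\ge\mu$. On $K$,
$$w_d>f(v)+b\cdot(w'-v)\ge b\cdot w'-\rho|b|.$$
Multiply this inequality by $\mu/|b|\le1$ and use $w_d>0$. The result is the required inclusion, with $a=\mu b/|b|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{outerthm}]
Take $(\rho,a)$ from Lemma \ref{scalelem}, and set
$$t=2\rho^2\mu,\qquad q=-\rho\mu e_d,\qquad\Omega=\operatorname{int}\operatorname{conv}(K\cup\{q\}).$$
The Hausdorff distance between $K$ and $\Omega$ is at most $\rho\mu$. We may assume that $\mu\le1$ and $t\le1$.

We first bound $p_K(2t,0,0)$ from above. Let $u=p_K(t,0,\cdot)$. By Lemma \ref{lowerlem} and (\ref{gauss}), $2g_t\le u\le Ct^{-d/2}$ on $K$. Moreover $\int_K(u-2g_t)=\eta(t)$. Therefore
\begin{equation}\label{upperK}
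\begin{aligned}
p_K(2t,0,0)=\int_Ku^2&=\int_K4g_t^2+\int_K(u-2g_t)(u+2g_t)\\
&\le2g_{2t}(0)\bigl(1+C\eta(t)\bigr).
\end{aligned}
\end{equation}

Next we bound $p_\Omega(2t,0,0)$ from below. By (\ref{scales}), $\Omega-q$ lies in the wedge $\{w_d>0,\ w_d>a\cdot w'\}$. The angle of this wedge is $\pi-\arctan\mu\le\pi(1-\mu/4)$, so
$$\int_\Omega g_t(w-q)^2dw\le\tfrac12(1-\tfrac\mu4)g_{2t}(0)\le\tfrac12e^{-\mu/4}g_{2t}(0).$$
By (\ref{sub}) in $\Omega$ and the Cauchy--Schwarz inequality,
\begin{align*}
g_{2t}(0)^2e^{-|q|^2/4t}=g_{2t}(q)^2&\le\Bigl(\int_\Omega p_\Omega(t,0,w)g_t(w-q)\,dw\Bigr)^2\\
&\le p_\Omega(2t,0,0)\int_\Omega g_t(w-q)^2dw.
\end{align*}
Since $|q|^2/4t=\mu/8$, we conclude that
\begin{equation}\label{lowerO}
p_\Omega(2t,0,0)\ge2g_{2t}(0)e^{\mu/8}.
\end{equation}

Because $\eta(t)=o(\mu)$, (\ref{upperK}) and (\ref{lowerO}) give $p_K(2t,0,0)<p_\Omega(2t,0,0)$ far enough along the sequence. By continuity, the same inequality holds at points of $K$ near $0$.
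\end{proof}

\begin{rk}
When $K$ is bounded, the domains in Theorems \ref{innerthm} and \ref{outerthm} can be taken smooth, with $\bar D_t\subset K$ and $\bar K\subset\Omega_n$. Indeed, by Lemma \ref{contlem} the strict inequality survives when $D_t$ is replaced by a member of a smooth convex exhaustion. For $\Omega_n$, first dilate slightly about an interior point and then exhaust.
\end{rk}

\section{Characterization of Balls}

So far the source $x$ has been placed close to the perturbation. We now fix $x$ in advance, and prove the converses of the theorems of Chavel and Kendall.

\begin{thm}\label{ballthm}
Let $K$ be a smooth bounded convex domain and let $x\in K$. The following are equivalent.
\begin{enumerate}
\item $K$ is a ball centered at $x$.
\item For every smooth convex domain $D$ with $x\in D\subseteq K$,
$$p_D(t,x,y)\ge p_K(t,x,y)\quad\text{for all }t>0\text{ and }y\in D.$$
\item For every smooth bounded convex domain $\Omega\supseteq K$,
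$$p_K(t,x,y)\ge p_\Omega(t,x,y)\quad\text{for all }t>0\text{ and }y\in K.$$
\end{enumerate}
\end{thm}

That (1) implies (2) is proved in~\cite{Chavel}, and that (1) implies (3) is proved in~\cite{Kendall}. Our proof of the converses uses only domains which are arbitrarily $C^\infty$-close to $K$.

Let $n$ be the outward unit normal of $K$, and let $\Gamma\subseteq\partial K$ be the set where the Gauss curvature is positive. This set is relatively open. It is nonempty, because it contains every boundary point farthest from $x$. Given $V\in C_c^\infty(\Gamma)$ with $V\ge0$, let $K_\epsilon$ be the domain bounded by
$$\{z+\epsilon V(z)n(z):z\in\partial K\}.$$
For small $|\epsilon|$, the second fundamental form stays positive definite over the support of $V$ and is unchanged elsewhere. Hence $K_\epsilon$ is smooth and convex. For $y\in K$ and $z\in\partial K$, define
$$\Psi_{x,y}(t,z)=\int_0^t\bigl(\partial_sp_K(s,x,z)\,p_K(t-s,y,z)+\nabla_zp_K(s,x,z)\cdot\nabla_zp_K(t-s,y,z)\bigr)ds.$$
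In this setting Lemma \ref{difflem} reduces to Hadamard's formula.

\begin{lem}\label{hadlem}
For $x,y\in K$ and $t>0$,
$$\frac d{d\epsilon}\Big|_{\epsilon=0}p_{K_\epsilon}(t,x,y)=-\int_{\partial K}V(z)\Psi_{x,y}(t,z)\,dS(z).$$
\end{lem}

\begin{proof}
Apply (\ref{diff}) to $K_\epsilon\subseteq K$ when $\epsilon<0$, and to $K\subseteq K_\epsilon$ when $\epsilon>0$. This shows first that $p_{K_\epsilon}\to p_K$ at interior points.

In a fixed neighborhood of $\partial K$, the kernels with pole $x$ or $y$, extended by $0$ to negative times, are uniformly bounded solutions of the Neumann heat equation. By the boundary Schauder estimates, their derivatives are bounded there uniformly in $\epsilon$. So their first derivatives converge up to the boundary, uniformly on $[0,t]$.

In the layer between the two boundaries, the differential of $\pi$ converges to the tangential projection, and $\nabla_zp_K$ is tangential on $\partial K$. Thus the time integral in (\ref{diff}) converges uniformly to $\Psi_{x,y}(t,z)$. Finally, the layer has thickness $|\epsilon|V(z)$ over $z$, which gives the formula.
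\end{proof}

The other ingredient says that the tangential gradient of a supersolution at a boundary point is not controlled by its size.

\begin{lem}\label{testlem}
Let $\lambda>0$, let $z\in\partial K$, and let $e$ be a unit tangent vector at $z$. There are uniformly bounded functions $\Phi_r\in C^\infty(\bar K)$, $0<r<1$, such that
$$(\lambda-\Delta)\Phi_r\ge0\text{ in }K,\qquad\partial_n\Phi_r=0\text{ on }\partial K,\qquad e\cdot\nabla\Phi_r(z)=\log r.$$
\end{lem}

\begin{proof}
Take boundary normal coordinates $\xi$ centered at $z$, orthonormal at $z$, in which $\xi_d$ is the distance to $\partial K$ and $\partial_{\xi_1}=e$ at $z$. Then $\partial_n=-\partial_{\xi_d}$ on the boundary, and
$$\Delta=\sum a^{ij}\partial_i\partial_j+\sum b^i\partial_i,\qquad a^{ij}=\delta_{ij}+O(|\xi|),\quad b^i=O(1).$$
Set $N=(r^2+|\xi|^2)^{1/2}$. The flat Laplacian of $N$ is $d/N-|\xi|^2/N^3\ge1/N$, and the second derivatives of $N$ are $O(1/N)$. The first and second derivatives of $\xi_1\log N$ are also $O(1/N)$. Hence, in a fixed coordinate patch,
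$$\Delta N\ge\frac1N-C,\qquad|\Delta(\xi_1\log N)|\le\frac AN,$$
with $A$ and $C$ independent of $r$.

The function $F_r=\xi_1\log N-AN$ is therefore uniformly bounded and satisfies $\Delta F_r\le AC$. Let $\chi\ge0$ be a smooth cutoff, supported in the patch, even in $\xi_d$, and equal to $1$ near $0$. Where $\chi$ is not locally constant, the derivatives of $F_r$ are uniformly bounded. So $\Delta(\chi F_r)$ is bounded above uniformly in $r$, and
$$\Phi_r=B+\chi F_r$$
satisfies $(\lambda-\Delta)\Phi_r\ge0$ for a large constant $B$ independent of $r$. It satisfies the Neumann condition because it is even in $\xi_d$, and $\partial_{\xi_1}\Phi_r(0)=\log r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ballthm}]
Assume (2) or (3). Using $\epsilon<0$ in the first case and $\epsilon>0$ in the second, Lemma \ref{hadlem} gives $\int V\Psi_{x,y}(t,\cdot)\,dS\ge0$ for every nonnegative $V\in C_c^\infty(\Gamma)$. Hence
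$$\Psi_{x,y}(t,z)\ge0\quad\text{for all }t>0,\ y\in K,\ z\in\Gamma.$$
Fix $\lambda>0$, and set $G(y,z)=\int_0^\infty e^{-\lambda t}p_K(t,y,z)\,dt$ and $u=G(x,\cdot)$. Taking Laplace transforms, we obtain
\begin{equation}\label{laplace}
\lambda u(z)G(y,z)+\nabla u(z)\cdot\nabla_zG(y,z)\ge0,\qquad y\in K,\ z\in\Gamma.
\end{equation}

Suppose that $\nabla u(z)\ne0$ at some $z\in\Gamma$. This vector is tangential, so we may apply Lemma \ref{testlem} with $e=\nabla u(z)/|\nabla u(z)|$. Then $\Phi_r=\int_KG(y,\cdot)f_r(y)\,dy$, where $f_r=(\lambda-\Delta)\Phi_r\ge0$. This integral may be differentiated under the integral sign, since (\ref{gauss}) gives $\int_K|\nabla_zp_K(t,y,z)|\,dy\le Ct^{-1/2}$. Integrating (\ref{laplace}) against $f_r$ yields
$$\lambda u(z)\Phi_r(z)+|\nabla u(z)|\log r\ge0,$$
which is false for small $r$. Thus $\nabla u=0$ on $\Gamma$.

Let $\Gamma_0$ be a connected component of $\Gamma$. We have shown that $u$ is constant on $\Gamma_0$ for every $\lambda$. By uniqueness of Laplace transforms, $p_K(t,x,\cdot)$ is constant on $\Gamma_0$ for every $t$. But (\ref{gauss}) and Lemma \ref{lowerlem} imply
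$$\lim_{t\downarrow0}4t\log p_K(t,x,z)=-|x-z|^2.$$
Hence $\Gamma_0$ is an open piece of a sphere centered at $x$.

In particular, the Gauss curvature is a positive constant on $\Gamma_0$, and therefore on its closure. So that closure lies in $\Gamma$, and $\Gamma_0$ is both open and closed in $\partial K$. Since $\partial K$ is connected, it is the whole sphere. This proves (1).
\end{proof}

\section{Observations and Examples}

Central symmetry might seem a reasonable substitute for rotational symmetry, at least if both $x$ and $y$ are at the center. The following example shows that it is not.

\begin{example}
If $d\ge3$, there are smooth bounded convex domains $D\subset K$, both symmetric about $0$, and a time $t$ such that $p_D(t,0,0)<p_K(t,0,0)$. One can take $K$ to be a spheroid.
\end{example}

\begin{proof}
As $\ell\to\infty$, the spheroids $K^\ell=\{\ell^{-2}|w'|^2+w_d^2<1\}$ exhaust the slab $S=\{|w_d|<1\}$. By Lemma \ref{contlem} and (\ref{gauss}), the functions $q_\ell(s)=p_{K^\ell}(s,0,e_d)$ converge boundedly to $q(s)=p_S(s,0,e_d)$. Since
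$$0<q(s)\le C(1+s)^{-(d-1)/2}$$
and $d\ge3$, the function $q*q$ is positive and tends to $0$ at infinity. So it is not nondecreasing, and neither is $q_\ell*q_\ell$ when $\ell$ is large. Fix such an $\ell$ and a time $t$ with $(q_\ell*q_\ell)'(t)<0$, and put $K=K^\ell$.

By rotational symmetry and the Neumann condition, $\nabla_zp_K(s,0,z)=0$ at $z=\pm e_d$. Hence
$$\Psi_{0,0}(t,\pm e_d)=(q_\ell*q_\ell)'(t)<0.$$
Apply Lemma \ref{hadlem} with a nonzero even $V\ge0$ supported near $\pm e_d$, and take $D=K_\epsilon$ with $\epsilon<0$ small.
\end{proof}

We next check that one-dimensional domains had to be excluded from Theorems \ref{innerthm} and \ref{outerthm}. The positive assertions below are elementary, and we claim no novelty for them.

\begin{example}
A convex domain $D$ satisfies (\ref{mono}) for every convex $\Omega\supseteq D$ if and only if it is one-dimensional. If a convex domain $\Omega$ satisfies (\ref{mono}) for every convex $D\subseteq\Omega$, then it is one-dimensional; and $\R^d$ and half-spaces do have this property.
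\end{example}

\begin{proof}
The two necessity statements follow from Theorems \ref{outerthm} and \ref{innerthm}.

If $D=I\times\R^{d-1}$, then every convex $\Omega\supseteq D$ has the form $J\times\R^{d-1}$ with $J\supseteq I$. By the method of images, the kernel of an interval is a sum of Gaussians evaluated at the lengths of the reflected paths between the two points. None of these lengths decreases when the interval grows, so (\ref{mono}) holds.

For $\Omega=\R^d$, use Lemma \ref{lowerlem}. Finally, let $\Omega$ be a half-space $H$. Write $p^0$ for Dirichlet kernels, and let $\tau$ be the first time at which reflected Brownian motion in $D$, started from $x$, reaches $\partial D$. By the strong Markov property and Lemma \ref{lowerlem},
\begin{align*}
(p_D-p^0_D)(t,x,y)&=\E\bigl[p_D(t-\tau,X_\tau,y);\,\tau<t\bigr]\\
&\ge2\E\bigl[g_{t-\tau}(X_\tau-y);\,\tau<t\bigr]=2\bigl(g_t(x-y)-p_D^0(t,x,y)\bigr).
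\end{align*}
Thus $p_D\ge2g-p_D^0\ge2g-p_H^0=p_H$.
\end{proof}

\begin{rk}\label{leftover}
The only convex domains $\Omega$ for which we have not decided whether (\ref{mono}) holds for all convex $D\subseteq\Omega$ are the slabs. Also, the proof of Theorem \ref{ballthm} uses smoothness, and we do not know whether a domain with corners, such as a cube with $x$ at its center, can have property (2) or (3).
\end{rk}

\end{document}
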